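# Convexity of Demazure Tableau Sets in All Lie Types, and the Complexity of Their Convex Hulls

Claude

*Autonomous unpublished manuscript*

## Abstract

Willis proved that the Demazure tableaux of staircase shape for a permutation $w$ form a convex polytope exactly when $w$ avoids 312. Proctor and Willis then settled all shapes in type A. We extend the criterion to every symmetrizable Kac–Moody algebra, where 312-avoidance becomes a Billey–Postnikov condition. In the classical types, any failure of convexity can be seen by varying a single box. We then study the convex hulls in type A. For almost every permutation, the hull is not the projection of any polytope with subexponentially many facets. The same happens for some permutations avoiding a given pattern, unless that pattern is contained in 312.

## Introduction

This paper has three chapters. Chapter 1 collects definitions and the published facts that we use.

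Our starting point is Theorem 3.9.1 of [Wi1]: for the staircase shape, the set $\mathcal D_\lambda(w)$ of "Demazure tableaux" is a convex polytope if and only if $w$ is 312-avoiding. The strongest earlier form of this theorem known to us is that of Proctor and Willis [PW], which treats every partition by means of a parabolic version of 312-avoidance.

Chapter 2 removes the restriction to type A. Theorem 2.4.1 classifies the convex Demazure tableau sets for every symmetrizable Kac–Moody algebra, dominant weight and Weyl group element. For classical types the coordinates are the entries of the tableaux, so the theorems of [Wi1] and [PW] are special cases. For a strictly dominant weight of type $B_n$ or $C_n$, exactly $\mathrm{Cat}_n+\mathrm{Cat}_{n+1}-1$ of the sets are convex. In type D convexity has to be measured inside a principal ideal, and we prove that no choice of coordinates for the columns avoids this.

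Chapter 3 returns to the setting of [Wi1] and strengthens the necessity half of the theorem. When $w$ avoids 312, the convex hull of $\mathcal D_\lambda(w)$ has at most $4|\lambda|$ facets. Theorem 3.4.1 shows that for almost every $w\in S_n$ it needs $2^{\Omega(n)}$ inequalities, even if auxiliary variables are allowed. It also shows that 312 and its subpatterns are the only patterns whose avoidance guarantees a description of polynomial size.

# Chapter 1. Background

## 1.1 Cosets and the Bruhat Order

Let $(W,S)$ be the Weyl group of a symmetrizable Kac–Moody algebra, with length $\ell$ and Bruhat order $\le$. For $K\subseteq S$, write $x=x^Kx_K$, where $x_K\in W_K$ and $x^K$ lies in the set $W^K$ of shortest coset representatives. We use the following facts from Chapter 2 of [BB].

* **(F1)** The map $x\mapsto x^K$ preserves order. If $c\le c'$ in $W^K$ and $y\le y'$ in $W_K$, then $cy\le c'y'$.
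* **(F2)** If $K=\bigcap_\alpha K_\alpha$ and $x\in W^K$, then $x\le y$ if and only if $x^{K_\alpha}\le y^{K_\alpha}$ for all $\alpha$.
* **(F3)** Each $W^K$ is graded by $\ell$. If $x'$ covers $x$ in $W^K$, then $x$ is obtained by deleting one letter from any given reduced word for $x'$.

If $J\subseteq K$, then $x\in W^J$ if and only if $x_K\in W^J$.

## 1.2 Demazure Tableaux

A *shape* is a sequence $(\nu_1,\dots,\nu_m)$ of dominant integral weights. We denote the shape and its sum by $\lambda$. Let $I_j$ be the set of simple reflections fixing $\nu_j$, and put
$$K_j:=I_j\cap\dots\cap I_m,\qquad K_{m+1}:=S,\qquad J:=K_1 .$$

A *column* of weight $\nu_j$ is a Lakshmibai–Seshadri path of shape $\nu_j$. It consists of a chain of *directions* in $W^{I_j}$, together with rational breakpoints that satisfy an integrality condition. Every single element of $W^{I_j}$ is a column, called *straight*.

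Given columns $T_1,\dots,T_m$ of weights $\nu_1,\dots,\nu_m$, list their directions column by column, in increasing order within each column. A *defining chain* is a weakly increasing sequence in $W$ whose terms project to these directions. A *tableau* is a sequence of columns that has a defining chain. It belongs to $\mathcal D_\lambda(w)$ if it has a defining chain bounded above by $w$. By (F1), we may always replace $w$ and the terms of a chain by their images in $W^J$.

These are the standard tableaux of [Li], and $\mathcal D_\lambda(w)$ is the Demazure crystal; see [KRV, Prop. A.7]. In type A, with fundamental weights in order of decreasing height, the tableaux are the semistandard ones. The last term of the least defining chain then gives the right key [LS], [Wi2], so $\mathcal D_\lambda(w)$ is the set studied in [Wi1].

The *key* $Y_\lambda(w)$ has the straight columns $w^{I_1},\dots,w^{I_m}$. The *principal ideal* $[Y_\lambda(w)]$ consists of the tableaux in which, for each $j$, every direction of column $j$ is at most $w^{I_j}$. By (F1), $\mathcal D_\lambda(w)\subseteq[Y_\lambda(w)]$.

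## 1.3 Billey–Postnikov Elements

Let $w\in W^J$ and $J\subseteq K\subseteq S$. We say that $w$ is *BP at $K$* if
$$x_K\le w_K\quad\text{for every }x\in W^J\text{ with }x\le w .$$
This is trivially true for $K=J$ and $K=S$. We say that $w$ is *BP for $\lambda$* if it is BP at each of $K_1,\dots,K_m$.

By [RS, Prop. 4.2], being BP at $K$ means that $w=w^Kw_K$ is a Billey–Postnikov decomposition. When $W_J$ is finite, that proposition also gives the following test.

* **(F4)** The element $w$ is BP at $K$ if and only if every $s\in K$ with $s\le w^K$ is a left descent of the longest element of $w_KW_J$.

By [RS, Thm. 3.3], $w$ is BP at $K$ exactly when its Schubert variety in $G/P_J$ is a fibre bundle over its image in $G/P_K$.

## 1.4 Classical Shapes

Write $[h]:=\{1,\dots,h\}$. In type $A_{n-1}$ we have $W=S_n$. In types $B_n$, $C_n$ and $D_n$ we regard $W$ as a subgroup of $S_{2n}$, where the letter $i\le n$ stands for $\epsilon_i$ and $\bar i:=2n+1-i$ stands for $-\epsilon_i$.

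Put $\varpi_h:=\epsilon_1+\dots+\epsilon_h$ for $h<n$. Outside type A, let $\varpi_n$ be the last fundamental weight. A shape is *classical* if $\nu_j=\varpi_{h_j}$ for *heights* $h_1\ge\dots\ge h_m$. Every dominant weight is the sum of a classical shape, up to the diagram automorphism in type D.

Let $x[h]$ denote the set $\{x(1),\dots,x(h)\}$, written as an increasing column. The direction $x^{I_j}$ is recorded faithfully by $x[h_j]$. The Bruhat order on directions implies the entrywise order on these columns, and in types A, B and C the two orders coincide [Pr].

Each $\varpi_h$ pairs with every coroot to give at most 2 in absolute value. So a column has at most two directions and is determined by them. Its *entry coordinates* are the entries of its lowest and highest directions, two numbers for each box. In type A every column is straight, and we record each entry once.

## 1.5 Convexity

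Assigning coordinates to the columns turns each tableau into a point of a Euclidean space. For classical shapes we have the entry coordinates. For an arbitrary shape we have the *length coordinates*, which record the length of the highest direction of each column.

We call $\mathcal D_\lambda(w)$ *convex* if it contains every tableau of $[Y_\lambda(w)]$ whose point lies in the convex hull of the points of $\mathcal D_\lambda(w)$.

Consider entry coordinates in type A, B or C. Any tableau in that hull is entrywise at most $Y_\lambda(w)$, and so it lies in $[Y_\lambda(w)]$ automatically. Convexity therefore means that $\mathcal D_\lambda(w)$ is the set of all tableaux lying in some convex polytope. In type A the tableaux are themselves the integer points of a polytope, and we recover the definition of [Wi1].

## 1.6 Extension Complexity

The *extension complexity* $\operatorname{xc}(P)$ of a polytope $P$ is the least number of facets of a polytope that maps affinely onto $P$. It does not increase on passing to a face or to an affine image. The *correlation polytope* is
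$$\mathrm{COR}(k):=\operatorname{conv}\{(x_ix_j)_{i,j\in[k]} : x\in\{0,1\}^k\}.$$
Its extension complexity is exponential [FMPTW]. More precisely, $\operatorname{xc}(\mathrm{COR}(k))\ge(3/2)^k$ by [KW].

# Chapter 2. Convexity in All Lie Types

## 2.1 Introduction

Fix a shape $\lambda$ and $w\in W^J$. In this chapter all defining chains are taken in $W^J$. Section 2.2 shows that the BP condition makes $\mathcal D_\lambda(w)$ a principal ideal. Section 2.3 finds a hole when the condition fails. The last three sections give the main result and examine the classical types.

## 2.2 A Sufficient Condition for Convexity

**Proposition 2.2.1.** *If $w$ is BP for $\lambda$, then $\mathcal D_\lambda(w)=[Y_\lambda(w)]$.*

*Proof.* Let $T\in[Y_\lambda(w)]$ have the defining chain $x_1\le x_2\le\cdots$. If $x_r$ lifts a direction of column $j$, put
$$z_r:=x_r^{K_j}\,w_{K_j}\in W^J .$$
Since $K_j\subseteq I_j$, the element $z_r$ lifts the same direction.

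For each $l\ge j$, the element $x_r^{I_l}$ is at most some direction of column $l$, and hence at most $w^{I_l}$. By (F2) we get $x_r^{K_j}\le w$. Then $z_r\le w$ by (F1).

Suppose that $x_{r+1}$ belongs to column $j'\ge j$, and put $K':=K_{j'}\supseteq K_j$. Then
$$z_r^{K'}=x_r^{K'}\le x_{r+1}^{K'}.$$
Also $(z_r)_{K'}\le w_{K'}$, because $z_r\le w$ and $w$ is BP at $K'$. So $z_r\le z_{r+1}$ by (F1). The $z_r$ therefore form a defining chain for $T$ bounded by $w$. ∎

## 2.3 A Necessary Condition for Convexity

**Proposition 2.3.1.** *Suppose that $w$ is not BP for $\lambda$. Then there are tableaux*
$$T^0,\,T^2\in\mathcal D_\lambda(w),\qquad T^1\in[Y_\lambda(w)]\setminus\mathcal D_\lambda(w)$$
*with straight columns, which agree outside one column $j$ and satisfy $T^0_j<T^1_j<T^2_j$. If the shape is classical, they differ in only one box.*

*Proof.* Choose $j$ maximal such that $w$ is not BP at $K:=K_j$. Put $L:=K_{j+1}$ and $u:=w_L$, so that $u_K=w_K$. Since $K=I_j\cap L$, an element of $W_L\cap W^K$ has no right descent in $I_j$. Hence
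$$x^{I_j}=x^K\quad\text{for all }x\in W_L. \tag{2.1}$$

Some $x\le w$ in $W^J$ has $x_K\not\le w_K$. As $w$ is BP at $L$, we have $x_L\le u$, and also $(x_L)_K=x_K$. So the finite set
$$\{x\in W^J: x\le u,\ x_K\not\le u_K\}$$
is nonempty. Let $v$ be a maximal element of it, and note that $v<u$. We claim that
$$x\in W^J,\ \ v<x\le u\quad\Longrightarrow\quad \ell(x^K)\ge\ell(v^K)+2. \tag{2.2}$$

By (F1) we may assume that $x$ covers $v$. The maximality of $v$ gives $x_K\le u_K$. Form a reduced word for $x$ by concatenating reduced words for $x^K$ and $x_K$. By (F3), deleting one letter gives $v$. If that letter came from $x_K$, we would have $v_K<x_K\le u_K$, which is false. So $v=c\,x_K$, where $\ell(c)=\ell(x^K)-1$. If $c$ were in $W^K$, we would have $v_K=x_K\le u_K$, which is again false. Hence $v^K=c^K$ is shorter than $c$, and (2.2) follows.

Choose $v'\le u$ covering $v$ in $W^J$. By (2.2) and (F3), some $z\in W^K$ covers $v^K$ and satisfies $z<v'^K$. All these elements lie in $W_L$. Define
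$$T(c):=(v^{I_1},\dots,v^{I_{j-1}},\,c,\,e,\dots,e),$$
and put $T^0:=T(v^K)$, $T^1:=T(z)$ and $T^2:=T(v'^K)$.

To obtain defining chains, use $v$ for the first $j-1$ columns. For the remaining columns use $v$, $zv_K$ and $v'$ respectively. These are defining chains by (2.1) and (F1). They show that $T^0,T^2\in\mathcal D_\lambda(w)$ and that $T^1$ is a tableau. Since $T^1$ lies columnwise below $T^2$, it is in $[Y_\lambda(w)]$.

Suppose that $T^1$ had a defining chain $x_1\le\dots\le x_m\le w$, and put $x:=x_j$. For $l>j$ we have $x^{I_l}=e$, so $x\in W_L$. Since $w$ is BP at $L$, this gives $x\le u$. We also have $v^{I_l}\le x^{I_l}$ for every $l$, so $v\le x$ by (F2). But $x^K=z$ by (2.1). Thus $x\ne v$ and $\ell(x^K)=\ell(v^K)+1$, contrary to (2.2). Hence $T^1\notin\mathcal D_\lambda(w)$.

Now let the shape be classical. Put $p:=h_j$ and $p_0:=h_{j+1}$, where $h_{m+1}:=0$. Since $K\ne L$, we have $p_0<p$. Both $v$ and $v'$ preserve $[p_0]$, because they lie in $W_L$. Both increase on the block of positions $\{p_0+1,\dots,p\}$, because they lie in $W^J$.

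Write $v'=vt$, where $t$ is a reflection in $W_L\setminus W_K$. Then $t$ fixes the positions in $[p_0]$ and moves one or two positions of the block. Suppose that it moves two, say $a$ and $b$. As $t\notin W_K$, it is the reflection in $\epsilon_a+\epsilon_b$.

For any $x$, the factor $x_K$ is determined by the set of positive roots of $W_K$ that $x$ makes negative. The positive roots of $W_K$ supported on the block are kept positive by both $v$ and $v'$. The others involve no coordinate of the block, so $t$ fixes them. It follows that $v_K=v'_K\le u_K$, a contradiction.

So $t$ moves exactly one position of the block, and the columns $v[p]$ and $v'[p]$ differ in exactly one box. The column $z[p]$ lies entrywise between them. ∎

## 2.4 Main Result for Convexity

**Theorem 2.4.1.** *For any symmetrizable Kac–Moody algebra, any shape $\lambda$ and any $w\in W^J$, the following are equivalent.*

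*(a) The element $w$ is BP for $\lambda$.*

*(b) $\mathcal D_\lambda(w)=[Y_\lambda(w)]$.*

*(c) $\mathcal D_\lambda(w)$ is convex in length coordinates.*

*For a classical shape of type A, B, C or D, they are also equivalent to each of the following.*

*(d) $\mathcal D_\lambda(w)$ is convex in entry coordinates.*

*(e) If two members of $\mathcal D_\lambda(w)$ differ in only one box, then every tableau of $[Y_\lambda(w)]$ on the segment joining them is in $\mathcal D_\lambda(w)$.*

*Proof.* Proposition 2.2.1 gives (a)⇒(b), and (b) immediately implies (c), (d) and (e). If (a) fails, take the three tableaux of Proposition 2.3.1. Then $T^1$ lies on the segment from $T^0$ to $T^2$ in length coordinates. For a classical shape it also does so in entry coordinates, with only one box varying. So the other conditions fail. ∎

## 2.5 An Explicit Test in Types A, B and C

Fix a classical shape, and let $\hat w$ be the longest element of $wW_J$. For a column height $p$, put $M_p:=\max \hat w[p]$. The *inner word* at $p$ is $\hat w(p+1)\cdots\hat w(n)$ in type A. In types B and C it is $\hat w(p+1)\cdots\hat w(2n-p)$.

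**Corollary 2.5.1.** *In types A, B and C, the set $\mathcal D_\lambda(w)$ is convex if and only if both of the following hold for each column height $p$:*

*(i) the letters of the inner word that are less than $M_p$ occur in decreasing order;*

*(ii) if $M_p>n$, the whole inner word is decreasing.*

*Proof.* Apply (F4) to $K=K_j$, where $h_j=p$. The longest element of $w_KW_J$ is $\hat w_K$. The generators $s_i\in K$ with $i<p$ lie in $J$ and generate a direct factor of $W_K$, so they are left descents of $\hat w_K$.

Let $i>p$. The element $w^K$ lists the letters of the inner word in increasing order. Hence $s_i\le w^K$, which means $w^K[i]\ne[i]$, holds exactly when $i<M_p$. Also, $s_i$ is a left descent of $\hat w_K$ exactly when the $(i-p+1)$st smallest letter of the inner word precedes the $(i-p)$th smallest.

If $M_p\le n$, the inner word has $M_p-p$ letters less than $M_p$, and we obtain (i). If $M_p>n$, then $s_{p+1},\dots,s_n$ must all be left descents. By the symmetry of the inner word, this is (ii). ∎

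In type A, condition (i) is the parabolic 312-avoidance of [PW].

**Corollary 2.5.2.** *For a strictly dominant weight of type $B_n$ or $C_n$, exactly $\mathrm{Cat}_n+\mathrm{Cat}_{n+1}-1$ elements $w$ have $\mathcal D_\lambda(w)$ convex. Here $\mathrm{Cat}_n=\frac1{n+1}\binom{2n}{n}$.*

*Proof.* Call a word of distinct letters of $[n]$ a *prefix* if each letter is either a new maximum or the largest unused letter below the current maximum. The prefixes are the initial segments of the 312-avoiding permutations. Append $n+1$ to a prefix, followed by the unused letters in decreasing order. This is a bijection from the prefixes, including the empty one, to the 312-avoiding permutations of $[n+1]$.

If $w[n]=[n]$, Corollary 2.5.1 asks that $w(1)\cdots w(n)$ avoid 312. This gives $\mathrm{Cat}_n$ elements.

Otherwise let $p$ be least with $w(p)>n$. By (ii), the first $p$ letters determine $w$. The letters of $[n]$ then occur in the following order: $w(1),\dots,w(p-1)$, a decreasing run, and finally $\overline{w(p)}$. The conditions at heights less than $p$ now say two things. First, $w(1)\cdots w(p-1)$ is a prefix. Second, $\overline{w(p)}$ either exceeds the maximum of this prefix or is the smallest unused letter below that maximum.

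The number of choices for $w(p)$ is thus the number of ways to extend the prefix by one letter. So these elements are equinumerous with the nonempty prefixes, of which there are $\mathrm{Cat}_{n+1}-1$. ∎

## 2.6 An Obstruction in Type D

In types A, B and C, the definition of convexity did not need to mention $[Y_\lambda(w)]$. We show that in type D it must, whatever coordinates are used.

Let $\phi$ assign to each column of each weight $\varpi_h$ a point in a Euclidean space depending on $h$. Call a set of tableaux *$\phi$-convex* if it contains every tableau of its shape whose point lies in its convex hull.

**Proposition 2.6.1.** *In type $D_n$ with $n\ge4$, there is no $\phi$ such that, for all classical shapes, $\mathcal D_\lambda(w)$ is $\phi$-convex exactly when $w$ is BP for $\lambda$.*

*Proof.* Suppose that $\phi$ exists. For a one-column shape every element is BP, so each principal ideal of columns is $\phi$-convex. Hence $\phi$ separates the straight columns of a given weight, and every $[Y_\lambda(w)]$ is $\phi$-convex.

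Take $\lambda=(\varpi_{n-1},\varpi_{n-2})$ and $s:=s_{n-2}$, and let $t$ be $s_{n-1}$ or $s_n$. The element $ts$ is not BP for $\lambda$. All columns below its key are straight, as in type $A_2$, and
$$[Y_\lambda(ts)]=\{e,t\}\times\{e,s,ts\},\qquad \mathcal D_\lambda(ts)=[Y_\lambda(ts)]\setminus\{(t,s)\}.$$
So $(t,s)$ must be a convex combination of the other five tableaux. Inspection of the first column shows that only $(t,e)$ and $(t,ts)$ can take part. Hence, in the second column, $\phi(s)$ lies strictly between $\phi(e)$ and $\phi(ts)$.

This holds for both choices of $t$. Thus $\phi(s_{n-1}s)$ and $\phi(s_ns)$ lie on one ray from $\phi(e)$. The nearer of them lies in the hull of the principal ideal of the other. This is impossible, since $s_{n-1}s$ and $s_ns$ are incomparable. ∎

# Chapter 3. The Convex Hulls in Type A

## 3.1 Introduction

In this chapter $W=S_n$, shapes are partitions, and we use entry coordinates. Columns of height $n$ are constant and will be ignored. A partition is *strict* if it has a column of each height $1,\dots,n-1$; the staircase is an example. Put $P_\lambda(w):=\operatorname{conv}\mathcal D_\lambda(w)$.

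We will find correlation polytopes inside $P_\lambda(w)$ by means of two operations.

The first is to *cut* a finite set. Given an affine function that is nonnegative on the set, we keep only its zeros. The hull of the new set is a face of the hull of the old one.

The second is to delete columns. If $\mu$ consists of some of the columns of $\lambda$, then deletion maps $\mathcal D_\lambda(w)$ onto $\mathcal D_\mu(w)$. Indeed, a defining chain can be restricted to fewer columns, and it can be extended to more columns by repeating terms.

Let $\mu(p,q)$ be the shape with one column of each height $q,q-1,\dots,p$. For tableaux of this shape we index columns by height. Thus $T_h$ is the column of height $h$, and $T_h(a)$ is its entry in row $a$. A defining chain has the form
$$v^{(q)}\le\dots\le v^{(p)},\qquad v^{(h)}[h]=T_h .$$

**Lemma 3.1.1.** *Let $v\in S_n$ and $p\le q<n$. If $T_h\subset v[h+1]$ and $T_h\le v[h]$ for all $p\le h\le q$, then $T\in\mathcal D_{\mu(p,q)}(v)$.*

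*Proof.* Let $v^{(h)}$ list $T_h$ in increasing order, then the remaining element of $v[h+1]$, and then $v(h+2),\dots,v(n)$. It has no descent before position $h$. It satisfies $v^{(h)}[h]\le v[h]$, and $v^{(h)}[l]=v[l]$ for $l>h$. By (F2), $v^{(q)}\le\dots\le v^{(p)}\le v$. ∎

## 3.2 Grids and Correlation Polytopes

A *grid of size $k$* in $u\in S_n$ consists of positions $p=r_0<r_1<\dots<r_k\le q$ and values $c_1<\dots<c_{k+1}$ such that:

* consecutive $r_j$ differ by at least 2, and consecutive $c_i$ differ by at least 3;
* $c_i-1,\,c_i+1\in u[p]$ and $c_i\notin u[q]$ for all $i$;
* $u(r_j)<c_1-1$ for $j\in[k]$.

A grid contains many interlocking 312 patterns, namely the triples of values $(c_i+1,\ u(r_j),\ c_i)$.

For $x\in\{0,1\}^k$, obtain $u^x$ from $u$ by exchanging the values $c_i$ and $c_i+1$ whenever $x_i=1$. Then $u^x\le u$. For $p\le h\le q$, the column $u^x[h]$ is $u[h]$ with each entry $c_i+1$, $i\in[k]$, lowered by $x_i$.

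For $x,y\in\{0,1\}^k$, define $T(x,y)$ of shape $\mu:=\mu(p,q)$ as follows. Its column of height $h$ is $u^x[h]$, with one exception: if $h=r_j-1$ for some $j\in[k]$ with $y_j=0$, the column is $u^x[r_j]$ with its bottom entry deleted. By Lemma 3.1.1,
$$T(x,y)\in\mathcal D_\mu(u^x)\subseteq\mathcal D_\mu(u).$$

**Proposition 3.2.1.** *Let $u$ have a grid of size $k$, and let $\mathcal E\subseteq\mathcal D_\mu(u)$ contain every $T(x,y)$. Then $\mathrm{COR}(k)$ is an affine image of a face of $\operatorname{conv}\mathcal E$.*

*Proof.* We cut $\mathcal E$ in four steps. Every $T(x,y)$ survives the first three. Let $v^{(q)}\le\dots\le v^{(p)}\le u$ denote a defining chain of the tableau $T$ under consideration.

*Step 1.* We have $T\le Y_\mu(u)$. In the columns of heights $r_0,\dots,r_k$, impose equality in every box except those where the key has one of the entries $c_1+1,\dots,c_k+1$. Each such box lies directly below a box with entry $c_i-1$. Therefore
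$$T_{r_j}=u^{x^j}[r_j]\qquad(0\le j\le k)$$
for vectors $x^j\in\{0,1\}^k$ that depend affinely on $T$.

*Step 2.* For $j\in[k]$ we have
$$T_{r_j}\le v^{(r_j-1)}[r_j]\le v^{(p)}[r_j]\le u[r_j]. \tag{3.1}$$
So $v^{(p)}[r_j]=u^{x'}[r_j]$ for some 0/1 vector $x'\le x^j$. This column contains $T_p=u^{x^0}[p]$, which forces $x'=x^0$. Hence $x^0\le x^j$.

Impose equality for all $j$, and call the common vector $x$. The first three terms of (3.1) now coincide. Since $T_{r_j-1}\subset v^{(r_j-1)}[r_j]$, the column $T_{r_j-1}$ is $T_{r_j}$ with one entry deleted.

*Step 3.* Fix $j\in[k]$, and put $U:=T_{r_j}$ and $V:=T_{r_j-1}$. Let $\eta_a$ be 1 if the deleted entry lies weakly above row $a$, and 0 otherwise. Then $\eta_a$ is weakly increasing in $a$, and
$$V(a)=U(a)+\eta_a\bigl(U(a+1)-U(a)\bigr).$$

Let $\alpha$ and $\beta$ be the rows of $U$ containing $u(r_j)$ and $c_{k+1}-1$. The entries of $U$ in rows $\alpha$, $\alpha+1$, $\beta$ and $\beta+1$ were all fixed in Step 1. So $\eta_\alpha$ and $\eta_\beta$ depend affinely on $T$. We have $\eta_\alpha\le\eta_\beta$. Impose equality, and call the common value $y_j$. Then $\eta_a=y_j$ for $\alpha\le a\le\beta$.

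For $i\in[k]$, let $a$ be the row of $U$ containing $c_i-1$. Then
$$V(a)=c_i-1+2y_j-x_iy_j .$$
Thus all of the numbers $x_i$, $y_j$ and $x_iy_j$ are affine functions on the remaining set. The tableau $T(x,y)$ realizes the pair $(x,y)$, so all pairs occur.

*Step 4.* Cut by the nonnegative functions $x_i+y_i-2x_iy_i$. This imposes $x=y$. The map $T\mapsto(x_iy_j)$ now sends the hull of the remaining set onto $\mathrm{COR}(k)$. ∎

## 3.3 Permutations That Avoid Another Pattern

**Proposition 3.3.1.** *Let $\tau\in S_3\setminus\{312\}$, let $k\ge1$, and put $n=7k+4$. There is a $\tau$-avoiding $w\in S_n$ such that, for every strict $\lambda$, the polytope $\mathrm{COR}(k)$ is an affine image of a face of $P_\lambda(w)$.*

*Proof.* Put $b:=2k$, $z:=b+1$, and $c_i:=4k+3i$ for $i\in[k+1]$. Define
$$B:=[b],\qquad C:=\{z,c_1,\dots,c_{k+1}\},\qquad A:=[n]\setminus(B\cup C).$$
Put $p:=|A|=4k+2$ and $q:=p+b=n-k-2$. Any permutation that lists $A$, then $B$, then $C$ has a grid of size $k$, with $r_j=p+2j$.

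Let arrows indicate whether a block is listed in increasing or decreasing order. The word $A^\downarrow B^\downarrow C^\downarrow$ is a union of two decreasing sequences, so it avoids 123. Likewise $A^\uparrow B^\uparrow C^\uparrow$ avoids 321. The word $A^\downarrow B^\downarrow C^\uparrow$ falls and then rises, so it avoids 132 and 231. For these four patterns, delete columns and apply Proposition 3.2.1.

Every grid contains 213, so this last pattern needs a further argument. Put $u:=A^\downarrow B^\uparrow C^\downarrow$ and
$$w:=(n,n-1,\dots,n-p+1,\ \ 1,2,\dots,b,\ \ z+k+1,\dots,z+1,z).$$
The permutation $w$ avoids 213. Comparing columns shows that
$$v\le w\iff [s]\subseteq v[p+s]\ \text{ for all }s\in[b]. \tag{3.2}$$
In particular $u\le w$. Delete columns to reach $\mathcal D_{\mu(p,n-1)}(w)$, and cut this set in four stages.

*(i)* Impose $T_{n-1}=w[n-1]=[n]\setminus\{z\}$. Every term $v$ of a defining chain bounded by $w$ then has $v[n-1]=T_{n-1}$. So no column of $T$ contains $z$.

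*(ii)* For $i=1,\dots,k+1$ in turn, impose two conditions on $T_{n-1-i}$. Its first $c_i-1-i$ entries must equal those of $T_{n-i}$. Its last $n-c_i-1$ entries must take their largest possible values $c_i+2,\dots,n$. These are equalities in inequalities that hold for all tableaux. Inductively, the single remaining entry is $c_i$ or $c_i+1$. For $i=k+1$, require it to take its largest value $n$. The result is that, for some $x\in\{0,1\}^k$,
$$T_h=u^x[h]\qquad(q\le h<n).$$

*(iii)* Impose equality in $T_p(b+1)-T_p(1)\ge b$. The first $b+1$ entries of $T_p$ are then consecutive integers. Since they avoid $z=b+1$, all entries of $T_p$ exceed $z$.

*(iv)* Let $v:=v^{(p)}\le w$ be the last term of a defining chain. By (3.2) and (iii),
$$v[p+s]=[s]\cup T_p\qquad(0\le s\le b).$$
As $T_q\le v[q]$, we get $T_q(b+a)\le T_p(a)$ for all $a\in[p]$. Impose equality. Then $T_p=u^x[p]$, and so $v[h]=u^x[h]\le u[h]$ for $p\le h\le q$.

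By (F2), deleting the columns of height greater than $q$ maps the surviving set onto a subset $\mathcal E$ of $\mathcal D_{\mu(p,q)}(u)$.

Conversely, prepend the columns $u^x[h]$ with $q<h<n$ to $T(x,y)$. The result lies in $\mathcal D_{\mu(p,n-1)}(w)$ by Lemma 3.1.1. It survives all four stages; for (iii), note that $u^x[p]$ begins with $z+1,\dots,z+b+1$. So $\mathcal E$ contains every $T(x,y)$, and Proposition 3.2.1 applies. ∎

## 3.4 Main Result for Convex Hulls with a Discussion of Earlier Work

**Theorem 3.4.1.** *Let $\lambda$ range over the strict partitions, and let $m$ be its number of columns.*

*(a) For all but a proportion $o(1)$ of the permutations $w\in S_n$, and for every $\lambda$,*
$$(3/2)^{n/100}\le\operatorname{xc}P_\lambda(w)\le m\,(n!)^2 .$$
*The upper bound holds for all $w$.*

*(b) If the pattern $\sigma$ is contained in 312, then $P_\lambda(w)$ has at most $4|\lambda|$ facets for every $\sigma$-avoiding $w$.*

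*(c) If $\sigma$ is any other pattern, then for each $k\ge1$ some $\sigma$-avoiding $w\in S_{7k+4}$ has $\operatorname{xc}P_\lambda(w)\ge(3/2)^k$ for every $\lambda$. Moreover, maximizing a given linear function over $\mathcal D_\lambda(w)$ is NP-hard for staircase $\lambda$ and $\sigma$-avoiding $w$.*

*Proof.* (a) Choose $w$ uniformly at random, and put $p=\lfloor n/2\rfloor$ and $q=\lfloor 3n/4\rfloor$. Divide the values above $n/2$ into $n/6-O(1)$ disjoint triples $\{c-1,c,c+1\}$. A triple satisfies $c\pm1\in w[p]$ and $c\notin w[q]$ with probability $1/16+o(1)$. There are $n/8-O(1)$ positions $p+2,p+4,\dots$ up to $q$, and each carries a value at most $n/2$ with probability $1/2+o(1)$.

Within each family, the joint probability of two events is the product of their probabilities plus $o(1)$. By Chebyshev's inequality, with probability $1-o(1)$ there are $(1+o(1))n/96$ good triples and $(1+o(1))n/16$ good positions. Then $w$ has a grid of size $\lceil n/100\rceil$. The lower bound follows from Proposition 3.2.1 and Section 1.6.

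For the upper bound, regard defining chains as source-to-sink paths in an acyclic network with $m$ layers, each a copy of $\{v:v\le w\}$. There are at most $m(n!)^2$ arcs. The polytope of unit flows is the convex hull of these paths and has at most one facet per arc. It maps linearly onto $P_\lambda(w)$.

(b) Here $w$ avoids 312, so $\mathcal D_\lambda(w)=[Y_\lambda(w)]$. This set is defined by the row inequalities, the column inequalities, and the bounds $1\le T\le Y_\lambda(w)$. These form a totally unimodular system of at most $4|\lambda|$ inequalities with integer right sides. Hence they define $P_\lambda(w)$.

(c) The pattern $\sigma$ contains some $\tau\in S_3\setminus\{312\}$. This is clear when $\sigma$ has length 3. When it is longer, its first three letters and its second through fourth letters cannot both form 312. A $\tau$-avoiding permutation avoids $\sigma$, so Proposition 3.3.1 gives the bound.

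That proof uses polynomially many explicit cuts. After denominators are cleared, each is given by an integer affine function of polynomial bit size, which is nonnegative on the set left by the earlier cuts. Subtract these functions from an objective, using rapidly decreasing weights of polynomial bit size. Every maximizer then survives all the cuts. This reduces the maximization of an integer quadratic function on $\{0,1\}^k$, and in particular MAX CUT, to linear maximization over $\mathcal D_\lambda(w)$. ∎

Willis [Wi1] proved the equivalence of conditions (b) and (d) of Theorem 2.4.1 with 312-avoidance for the staircase. Proctor and Willis [PW] proved the corresponding equivalence for all partitions. Both papers prove sufficiency with the scanning method, and both prove necessity by finding a non-Demazure tableau on a segment between two keys. The idea of using a segment is theirs. We locate ours with a covering relation in the Bruhat order, which makes sense in every type and changes only one box in the classical types.

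Huneke and Lakshmibai [HL] characterized Kempf varieties in terms of standard monomials, and the equivalence of (a) and (b) in Theorem 2.4.1 belongs to that circle of ideas. The decompositions in condition (a) originate in [BP], and we use their parabolic form from [RS]. Deriving lower bounds from a face that maps onto the correlation polytope is the method of [FMPTW]. We know of no earlier bounds on the extension complexity of $P_\lambda(w)$.

Two questions are not settled here. For the staircase and a typical $w$, Theorem 3.4.1(a) places $\log\operatorname{xc}P_\lambda(w)$ between constant multiples of $n$ and $n\log n$, and we have not closed this gap. Parts (b) and (c) decide every class defined by one forbidden pattern, but they do not decide all classes defined by several.
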